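\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\title{Logarithmic bundles and Terao's conjecture for at most twenty hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 32S22, 14F06, 52C35}
\keywords{Hyperplane arrangements, free arrangements, Terao's conjecture, generic splitting type}

\begin{document}

\begin{abstract}
We prove Terao's freeness conjecture for complex arrangements of at most twenty hyperplanes in any dimension. This was known for twenty lines in the projective plane and for nine planes in projective three-space. We show that, in this range, a smallest counterexample must be a line arrangement. In rank four, a Dirac-type inequality provides a plane on which the logarithmic bundle can be controlled, and the sign of the third Chern class gives a contradiction. In higher rank, we extend the division theorem to certain free restrictions whose exponents are not exponents of the arrangement. This leaves eight sequences of exponents, which we exclude. Known computer-assisted results on line arrangements are used as inputs; the reduction itself needs no computer.
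\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cA$ be an essential central arrangement of $n$ hyperplanes in $\CC^\ell$ and $E_\cA$ its logarithmic sheaf on $\PP^{\ell-1}$, normalized by $c_1(E_\cA)=1-n$. The arrangement is \emph{free} if
\[
E_\cA\cong\cO(-d_1)\oplus\dots\oplus\cO(-d_{\ell-1}),\qquad d_1\le\dots\le d_{\ell-1}.
\]
The $d_i$ are its \emph{exponents}; we omit the exponent $1$ of the Euler derivation. Terao's conjecture \cite[Conjecture~4.138]{OT} states that freeness depends only on the intersection lattice.

For lines in $\PP^2_\CC$, the conjecture was proved successively for up to twelve \cite{FV}, thirteen \cite{DIM}, fourteen \cite{BK}, sixteen \cite{AS16}, seventeen \cite{MSS,AS18}, eighteen \cite{AS18} and twenty lines \cite{AS20}. In the last two papers Anghel and Stan prove more, namely that the lattice determines the generic splitting type. That stronger statement fails for twenty-one lines \cite{AAS}, and Terao's conjecture itself fails in characteristic eleven \cite{Tsu}.

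Much less is known in higher rank. Jaros{\l}awski \cite{Jar} proved the conjecture for at most nine planes in $\PP^3$. His proof uses the list of rank-four matroids, which is not available beyond nine elements. We remove the restriction on the dimension from the twenty-line theorem.

\begin{theorem}[Terao through twenty hyperplanes]\label{thm:main}
Let $\cA$ and $\cB$ be central complex arrangements of at most twenty hyperplanes, of any rank, with isomorphic intersection lattices. If $\cA$ is free, then $\cB$ is free.
\end{theorem}

The full conjecture remains open. Part of the argument needs no bound on $n$, and gives the following restriction on a \emph{smallest counterexample}, that is, one with as few hyperplanes as possible.

\begin{theorem}[Any number of hyperplanes]\label{thm:any}
A smallest complex counterexample to Terao's conjecture, if it has rank $\ell\ge5$, has at least $3\ell$ hyperplanes.
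\end{theorem}

\subsection*{Logical structure}
We use two results on complex line arrangements.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} Terao's conjecture holds for at most twenty lines \cite[Corollary~1.2]{AS20}.
\item\label{L2} For at most eighteen lines, the lattice determines the splitting type of $E_\cA$ on a general line \cite[Theorem~1.1]{AS18}.
\end{enumerate}
Table~\ref{tab:cases} shows where the remaining cases are treated.

\begin{table}[ht]
\centering\small
\caption{The cases for a smallest counterexample with $n\le20$.}\label{tab:cases}
\begin{tabular}{@{}lll@{}}\toprule
Case & Argument & Where\\\midrule
rank four & sign of $c_3$ & Section~\ref{sec:four}\\
rank at least five & reduction to the exponents below & Section~\ref{sec:high}\\
$(4,4,4,4)$, $(4,4,4,5)$, $(4,4,5,5)$, $(3,4,4,4,4)$ & a count of rank-three flats & Proposition~\ref{prop:count}\\
$(x,5,5,5)$, $x=2,3,4$ & two successive restrictions & Proposition~\ref{prop:five}\\
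$(2,5,6,6)$ & unitary reflections & Proposition~\ref{prop:refl}\\\bottomrule
\end{tabular}
\end{table}

\subsection*{Methods}
The logarithmic bundle has a canonical section along each hyperplane $H$. Its coefficients are the residues of the logarithmic forms, which also underlie the addition--deletion theory of Abe and Abe--Denham \cite{Abe21,AD}. If one coefficient is a nonzero constant, Abe's division theorem \cite{Abe16} applies. We treat the next cases, in which some coefficient is linear or quadratic. A hyperplane of this kind is found by counting, together with an inequality of de Borbon and Panov \cite{BP24,BP26}.

\subsection*{Notation}
Let $S$ be the coordinate ring of $\CC^\ell$, $D(\cA)$ the module of logarithmic derivations, and $D_0(\cA)$ its quotient by the multiples of the Euler derivation. Thus $D_0(\cA)=\Gamma_*E_\cA$. Its dual $\Omega_0(\cA)$ consists of the logarithmic $1$-forms which kill the Euler derivation. A section of $E_\cA^*(-k)$ is a form of \emph{order} $k$.

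A \emph{flat} $X\subseteq\cA$ is the set of all hyperplanes containing a given subspace. We regard it as an essential arrangement of rank $\rk X$. Flats of free arrangements are free. If all proper flats are free, then $E_\cA$ is a bundle whose Chern classes are determined by the lattice \cite{MS}.

For a flat $L$ of rank two put $m_L=|L|$, and call $L$ \emph{multiple} if $m_L\ge3$. With $\cA^H$ denoting the restriction to $H$, put
\[
b_H=\sum_{L\ni H}(m_L-2)=n-1-|\cA^H|,\qquad \beta_H=b_H+1,\qquad \kappa=\sum_L\binom{m_L-2}2 .
\]
Then
\begin{equation}\label{eq:count}
\sum_Hb_H=\tfrac32P-\kappa,\qquad P:=\sum_L(m_L-1)(m_L-2)=c_1^2-2c_2+c_1,
\end{equation}
where $c_i=c_i(E_\cA)$. For a free arrangement, $P=\sum_id_i(d_i-1)$.

\section{Splitting criteria}

A sheaf $G$ on $\PP^N$ has \emph{type} $a=(a_1\le a_2\le\cdots)$ if it restricts to $\bigoplus\cO(-a_i)$ on a general line. Its \emph{defect} is
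\[
\delta(G)=c_2(G)-\sum_{i<j}a_ia_j.
\]
We use the Grauert--M\"ulich--Spindler theorem in the following form \cite{OSS,HL}: if $G$ is reflexive and $a_2\ge a_1+2$, then $G(a_1)$ has a section without divisorial zeros. The next lemma is standard (see \cite{EF}).

\begin{lemma}\label{lem:defect}
Let $G$ be reflexive, $\Pi$ a general plane and $\Lambda=\{z=0\}\subset\Pi$ a general line. Then $\delta(G)$ is the dimension of the cokernel of $\Gamma_*(G|_\Pi)\to\Gamma_*(G|_\Lambda)$. In particular $\delta(G)\ge0$, and $G$ splits if $\delta(G)=0$.
\end{lemma}
\begin{proof}
The number $h^0(G|_\Pi(t))$ is the sum of the ranks of the restriction maps in degrees at most $t$. Comparing with Riemann--Roch for large $t$ gives the first assertion. If $\delta=0$, then $z$ is injective on the finite-length module $H^1_*(G|_\Pi)$. This module is therefore zero, and $G|_\Pi$ splits. Horrocks' restriction criterion, which holds for reflexive sheaves, shows that $G$ splits.
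\end{proof}

\begin{lemma}\label{lem:lift}
Let $G$ be a bundle of rank $N$ on $\PP^N$, and let $Y\cong\PP^3$ be a linear subspace. If $H^1_*(G|_Y)=0$ and $\Gamma_*(G|_Y)$ has the Hilbert series of a free module, then $G$ splits.
\end{lemma}
\begin{proof}
If $H^1_*$ vanishes on a hyperplane, then the equation of the hyperplane is surjective on the finite-length module $H^1_*$ of the ambient space. That module therefore vanishes, and all sections lift. Hence $\Gamma_*G$ has the same graded Betti numbers as $\Gamma_*(G|_Y)$, which has depth at least three.

So $\Gamma_*G$ has a minimal resolution $0\to F_1\to F_0$. By the hypothesis on Hilbert series, $F_0\cong F_1\oplus F$ as graded modules, with $F$ free of rank $N$. Suppose $F_1\ne0$. A generator of $F_1$ of least degree maps to a combination of generators of $F_0$ of strictly smaller degree, and there are at most $N$ of these. Its coefficients have a common zero in $\PP^N$. This contradicts the local freeness of $G$.
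\end{proof}

\begin{lemma}\label{lem:sign}
Let $E$ be a rank-three bundle on $\PP^3$ with the Chern classes of $\bigoplus\cO(-d_i)$, where $d_1\le d_2\le d_3$.
\begin{enumerate}
\item Every section of $E(r)$ with $r<d_1$, and every section of $E^*(-r)$ with $r>d_3$, vanishes on a curve.
\item If $d_1=d_2=k$, the type of $E$ is not $\{k-1,k+1,d_3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A finite zero scheme would have length $\prod(r-d_i)<0$, respectively $\prod(d_i-r)<0$.

(b) Suppose $E$ has this type, so that $\delta(E)=1$. If $d_3>k$, then $E(k-1)$ has a nonzero section by Grauert--M\"ulich. If $d_3=k$, then $E(k)$ is nontrivial with $c_1=c_2=0$, so it is not semistable \cite[Theorem~2]{Sim}. Replacing $E(k)$ by its dual if necessary, we again get a nonzero section of $E(k-1)$. The type excludes divisorial zeros, so there is a sequence
\[
0\to K\to E^*\to\cI_Z(k-1)\to0
\]
with $K$ reflexive and $\delta(K)+\deg Z=1$. By (a), $\deg Z=1$. Hence $K=\cO(k+1)\oplus\cO(d_3)$. Then $Z$ has pure codimension two, so it is a line. Comparing the Hilbert polynomials of $E^*$ and $\cO(k)^2\oplus\cO(d_3)$ gives $\chi(\cO_Z(k-1))=\chi(\cO_Z(k+1))$, which is false.
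\end{proof}

\begin{lemma}\label{lem:three}
Let $(g_i,g_j,g_k)\colon\cO(-\beta)\to\cO(-d_i)\oplus\cO(-d_j)\oplus\cO(-d_k)$ be a map on $\PP^2$ with finitely many zeros. Suppose that no component is a nonzero constant and that $g_i$ is a nonzero linear form. Choose $j$ so that $d_j$ is maximal subject to $g_j\notin(g_i)$. Then the cokernel has type $\{d_j-1,d_k\}$. If $d_k>d_j$, its double dual splits.
\end{lemma}
\begin{proof}
On a general line, $g_i$ and $g_j$ are coprime and $g_k\in(g_i,g_j)$. This gives the type. If $d_k>d_j$, then $g_k\in(g_i)$, and the cokernel is $\cO(-d_k)\oplus\cI_W(1-d_j)$ with $W=\{g_i=g_j=0\}$.
\end{proof}

\section{Restriction to a hyperplane}

\subsection{The normal section}
Let $\ell\ge3$, $H=\{z=0\}\in\cA$ and $\beta=\beta_H$. For a flat $L\ni H$ of rank two, let $\alpha_L$ be the equation of the corresponding hyperplane of $H$. Put
\[
s_H=\Bigl(\prod_{L\ni H}\alpha_L^{m_L-2}\Bigr)\,z\partial_z ,
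\]
a rational section of $E_\cA(\beta)|_H$.

In coordinates $(z,y)$ transverse to $L$, the module $D(L)$ has a basis whose restriction to $H$ is $z\partial_z+y\partial_y$, $y^{m_L-1}\partial_y$. Thus $y^{m_L-2}z\partial_z$ is part of a local basis. It follows that $s_H$ is a section of the double dual of $E_\cA(\beta)|_H$, and that
\begin{equation}\label{eq:res}
0\to\cO_H(-\beta)\xrightarrow{s_H}E_\cA|_H\to E_{\cA^H}\to0
\end{equation}
is an exact sequence of bundles outside codimension two in $H$. If $\omega$ has order $k$, then $\omega(s_H)$ is a polynomial of degree $\beta-k$. It vanishes exactly when $\omega$ has no pole along $H$.

Suppose $E_\cA$ is locally free, and let $Z_H$ be the zero scheme of $s_H$. Let $X\ni H$ be a proper flat of rank $r$ with exponents $e_i(X)$. Transversally to the corresponding subspace, $Z_H$ is defined by $r-1$ forms in $r-1$ variables, of degrees $\beta_H(X)-e_i(X)$. By B\'ezout's theorem, the codimension-two part of $Z_H$ has degree
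\begin{equation}\label{eq:nu}
\nu_H=\sum_{X\ni H,\ \rk X=3}\bigl(\beta_H(X)-e_1(X)\bigr)\bigl(\beta_H(X)-e_2(X)\bigr).
\end{equation}
If $\ell=5$ and $\nu_H=0$, the length of $Z_H$ is the analogous sum over flats of rank four. Both numbers are determined by the lattice.

\subsection{A Dirac-type inequality}
Under a stability hypothesis the next inequality is due to de Borbon and Panov \cite{BP24}, as is the use of tight frames \cite{BP26}. We remove the hypothesis by passing to a quotient.

\begin{proposition}\label{prop:dirac}
Every complex arrangement of $n$ hyperplanes and rank $\ell$ has a hyperplane with $b_H\le2n/\ell-2$.

Suppose moreover that every $H$ has $b_H\ge2n/\ell-2$ and that the multiple flats through every $H$ span rank $\ell$. Then all $b_H$ equal $2n/\ell-2$, and for some Hermitian metric the unit normals of each rank-two flat form a tight frame of their span.
\end{proposition}
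\begin{proof}
For a proper subspace $U$ of the space of linear forms, let $w$ be the number of hyperplanes whose equations lie outside $U$, and put $\rho=w/(\ell-\dim U)$. Choose $U$ with $\rho$ minimal and, subject to this, of maximal dimension. Then $\rho\le n/\ell$.

By the choice of $U$, a proper subspace of dimension $k>0$ of the quotient by $U$ contains fewer than $k\rho$ of the $w$ images. The images thus form a stable configuration. By the Kempf--Ness theorem there is a Hermitian metric on the quotient in which their unit representatives satisfy $\sum u_Hu_H^*=\rho\cdot\mathrm{id}$. Consequently
\[
\sum_{H\ne H'}|\langle u_H,u_{H'}\rangle|^2=w(\rho-1).
\]

Let a rank-two flat $L$ have $k_L>0$ members outside $U$. If its span meets $U$ trivially, then $k_L=m_L$. By Cauchy--Schwarz, $L$ then contributes at least $m_L^2/2-m_L$ to the sum, with equality only for a tight frame. Otherwise its $k_L\ge m_L-1$ vectors are parallel, and it contributes $k_L(k_L-1)$. In both cases the contribution is at least $k_L(m_L-2)/2$. Hence
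\[
\sum_{H\text{ outside }U}b_H=\sum_Lk_L(m_L-2)\le2w(\rho-1),
\]
which proves the first assertion.

Under the further hypotheses, equality holds throughout. A multiple flat of the second kind would make the inequality strict, and the spanning hypothesis provides such a flat unless $U=0$. The second assertion follows.
\end{proof}

\section{A smallest counterexample}

From now on $(\cA,\cB)$ is a smallest counterexample, with $\cA$ free, $\cB$ not free and $\ell\ge4$. We identify the two lattices. Every proper flat of $\cB$ is free, so $E_\cB$ is a bundle with the Chern classes of $E_\cA=\bigoplus\cO(-d_i)$. A restriction of $\cB$ to a proper subspace in the lattice is free whenever the corresponding restriction of $\cA$ is free.

For $H\in\cA$ write $s_H=(g_1,\dots,g_{\ell-1})$, where $\deg g_i=\beta_H-d_i$, and let $I_H$ be the ideal generated by the $g_i$. Part (a) below is the reduction of \cite[Corollary~3.1]{Mod}; we include a proof.

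\begin{proposition}\label{prop:min}
\begin{enumerate}
\item No flat $X$ with $2\le\rk X<\ell$ is modular. In particular $\cA$ is irreducible, so $d_1\ge2$.
\item For such a flat $X$, a basis of $\Omega_0(X)$ is not part of a basis of $\Omega_0(\cA)$.
\item If $\rk X=\ell-1$, some $H\notin X$ has $b_H\le n-|X|-2$.
\item No $g_i$ is a nonzero constant, and at least two of them are nonzero. In particular $b_H\ge d_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We first show that $D(\mathcal C)\to D(X)\otimes S$ is onto whenever $X$ is a modular flat, of rank $r$, in a free arrangement $\mathcal C$. This is clear for $r\le1$. Away from the origin it follows by induction on $\rk\mathcal C$, since $X\cap Y$ is modular in each flat $Y$ and $(X,Y)$ is a modular pair. For $r\ge2$, a nonempty degeneracy locus would have codimension at most $\rk\mathcal C-r+1<\rk\mathcal C$. So the map is onto everywhere.

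Now let $X$ be modular with $2\le r<\ell$. Applying this to the proper flats of $\cB$, we see that $D(\cB)\to D(X)\otimes S$ induces a surjection of bundles on $\PP^{\ell-1}$. Its target splits. It suffices to show that its kernel $K$, of rank $\ell-r$, splits, and we may assume $\ell-r\ge2$.

Take a general $\PP^{\ell-r}$ containing the intersection of the members of $X$. The induced arrangement has $n-|X|+1<n$ hyperplanes, and its lattice is determined by that of $\cB$. The restriction of $K$ maps injectively to its logarithmic sheaf. The two sheaves have the same rank and degree, so they are isomorphic. For $\cA$ the kernel splits, so the induced arrangement is free. By minimality it is free for $\cB$ too, and $K$ splits by Horrocks' criterion.

(b) Otherwise $D(\cA)\to D(X)\otimes S$ is onto. Evaluate at a general point of the subspace defined by a flat $Y$ disjoint from $X$. This gives $\rk(X\cup Y)=\rk X+\rk Y$. Hence $X$ is modular \cite[Section~6.9]{Oxl}.

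(c) Since $X$ is not modular, some rank-two flat is disjoint from it. Any member $H$ of that flat satisfies the bound.

(d) If $g_i$ is a nonzero constant, then \eqref{eq:res} shows that $\cA^H$ is free, with the exponent $d_i$ omitted. Then $\cB^H$ is free and its characteristic polynomial divides that of $\cB$. The division theorem \cite{Abe16} makes $\cB$ free. The remaining assertions follow because $s_H$ has no divisorial zeros.
\end{proof}

Let $d=d_{\ell-1}$, and let $\mu$ be its multiplicity among the exponents. Let $\cA_1\subseteq\cA$ be the set of poles of a general form of order $d$, and let $X_1$ be the flat spanned by $\cA_1$, of rank $r_1$.

\begin{lemma}\label{lem:polar}
Every $H\in\cA_1$ has $b_H(\cA_1)\ge d-1$ and $b_H\ge d$. Moreover $|\cA_1|\ge r_1(d+1)/2$. If $r_1<\ell$, then $\mu\le r_1-2$.
\end{lemma}
\begin{proof}
The form has nonzero value on $s_H$, both for $\cA_1$ and for $\cA$. For $\cA$ this value is not constant, by Proposition~\ref{prop:min}(d). This gives the first two inequalities. The third is Proposition~\ref{prop:dirac} applied to $\cA_1$.

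All forms of order $d$ are logarithmic along $X_1$, and $X_1$ has no forms of higher order. They therefore give $\mu$ members of a basis of $\Omega_0(X_1)$ and of a basis of $\Omega_0(\cA)$. Now apply Proposition~\ref{prop:min}(b).
\end{proof}

\section{Rank four}\label{sec:four}

In this section $\ell=4$ and $n\le20$.

\begin{lemma}\label{lem:choice}
Either some $s_H$ has a nonzero linear component, or the exponents are $(6,6,6)$ and some $H$ has $\beta_H=8$.
\end{lemma}
\begin{proof}
Suppose that no component of any $s_H$ is a nonzero linear form. Then $b_H\ge d_2+1$ for all $H$, and $b_H\ge d+1$ on $\cA_1$.

Let $d_2=d$. Proposition~\ref{prop:dirac} gives $d_1\ge5$. For $(5,5,5)$, $(5,6,6)$ and $(5,7,7)$, formula \eqref{eq:count} would give $96\le90$, $126\le120$ and $160\le156$. For $(6,6,6)$ it gives $\sum b_H\le135<8\cdot19$, so some $b_H$ equals $7$.

Let $d_2<d$. By Lemma~\ref{lem:polar}, $r_1\ge3$. If $r_1=3$, then Proposition~\ref{prop:min}(c) gives $n\ge\frac32(d+1)+d_2+3$. Thus $d>d_1\ge(d+7)/2$, which forces $n>20$.

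So $r_1=4$ and $|\cA_1|\ge2d+2$. Writing $(x,y)=(d_1,d_2)$, we obtain from \eqref{eq:count} that
\[
2(d+1)^2+(y+1)(x+y-d-1)-\tfrac32\bigl(x(x-1)+y(y-1)+d(d-1)\bigr)\le0 .
\]
The left side increases with $d$ for $d>y$. At $d=y+1$ it equals
\[
-y^2+6y+6+xy+\tfrac52x-\tfrac32x^2 .
\]
This is concave in $x$, and $2\le x\le\min(y,18-2y)$, so it suffices to check the endpoints. At $x=2$ the value is $-y^2+8y+5>0$, since $y\le8$. At $x=y\le6$ it is $-\frac32y^2+\frac{17}2y+6>0$. At $(x,y)=(4,7)$ it is $13$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:four}
A smallest counterexample with at most twenty hyperplanes does not have rank four.
\end{theorem}
\begin{proof}
Choose $H$ as in Lemma~\ref{lem:choice} and put $\beta=\beta_H$. By \ref{L2}, the sheaves $E_{\cA^H}$ and $E_{\cB^H}$ have the same type $f=(f_1,f_2)$. By \eqref{eq:res} and semicontinuity, the type $a$ of $E_\cB$ satisfies
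\[
a_1\ge\min(f_1,\beta),\qquad a_3\le\max(f_2,\beta),\qquad a_1+a_2+a_3=f_1+f_2+\beta .
\]
Since $2\delta(E_\cB)=\sum a_i^2-\sum d_i^2>0$, we have $a_1<d_1$ or $a_3>d_3$. We first exclude two situations.

(i) \emph{Suppose $a_3=\beta>\max(d_3,f_2)$ and $a_2\le\beta-2$.} Grauert--M\"ulich gives a form $\omega$ of order $\beta$ which is nonzero on $H$. Since $f_2<\beta$, it does not kill $s_H$. Thus $\omega(s_H)$ is a nonzero constant, and $\omega$ has no zeros on $H$. Its zero set is then finite, contrary to Lemma~\ref{lem:sign}(a).

(ii) \emph{Suppose $\cA^H$ is free, $a_1=f_1<d_1$ and $a_2\ge a_1+2$.} Now $E_\cB(f_1)$ has a section which is nonzero on $H$. Since $f_1<\beta$, its image in $E_{\cB^H}(f_1)=\cO\oplus\cO(f_1-f_2)$ is nonzero, hence nowhere zero. Again this contradicts Lemma~\ref{lem:sign}(a).

Consider the exponents $(6,6,6)$ with $\beta=8$. If the three quadrics $g_i$ are linearly dependent, then $\cA^H$ is free with $f=(4,6)$. Otherwise they stay independent on a general line, since they have no common factor, and $f=(5,5)$. Now (i) excludes $a_3=8$ and (ii) excludes $a_1=4$. So $a=(5,6,7)$, contrary to Lemma~\ref{lem:sign}(b).

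In the remaining case some $g_i$ is a nonzero linear form. Then $\beta=d_i+1$, and $f=\{d_j-1,d_k\}$ in the notation of Lemma~\ref{lem:three}. If $a_3>d_3$, then $a_3=\beta=d_3+1$, and (i) forces $a_2=f_2=d_3$. In that event $d_i=d_k=d_3$ and $a_1=d_1-1$.

Hence $a_1<d_1$ in all cases, which gives $d_j=d_1$ and $a_1=f_1=d_1-1$. If $d_k>d_1$, then $\cA^H$ is free and $a_2\ge\min(d_k,\beta)\ge a_1+2$, contrary to (ii). So $d_k=d_1=d_2$. It follows that $a_3\le d_3$ unless all three exponents are equal. In either case, $\sum a_i^2>\sum d_i^2$ leaves only $a=\{d_1-1,d_1+1,d_3\}$. This contradicts Lemma~\ref{lem:sign}(b).
\end{proof}

\section{Rank at least five: reduction to eight cases}\label{sec:high}

\subsection{Free restrictions}
The next proposition holds for every $n$.

\begin{proposition}\label{prop:ci}
Let $\ell\ge5$ and $H\in\cA$.
\begin{enumerate}
\item The ideal $I_H$ is not a complete intersection of type $(1,\gamma)$ or $(2,2)$.
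\item The multiple flats through $H$ span a flat of rank at least five. In particular there are at least four of them, and $b_H\ge4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $I_H$ has two generators. The syzygy module of the $g_i$ is then free, so $\cA^H$ and $\cB^H$ are free, with the same exponents. Dualizing \eqref{eq:res} gives
\begin{equation}\label{eq:dual}
0\to E_{\cB^H}^*\to E_\cB^*|_H\to\cI_W(\beta_H)\to0,
\end{equation}
where $W$ is the zero scheme of $s_H$ for $\cB$. There is a similar sequence for $\cA$. Thus $W$ is locally Cohen--Macaulay of codimension two, with the same Hilbert polynomial as the scheme defined by $I_H$.

Restrict \eqref{eq:dual} to a general $Y\cong\PP^3$ in $H$. Suppose that the curve $W\cap Y$ is arithmetically Cohen--Macaulay, with the same Hilbert function as the corresponding curve for $\cA$. Then Lemma~\ref{lem:lift} applies to $E_\cB^*$, and $\cB$ is free. We use this criterion in both parts.

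(a) A locally Cohen--Macaulay space curve of degree $\gamma$ and genus $\binom{\gamma-1}2$ is planar \cite{Har}. A nonplanar one of degree $\gamma\ge3$ and genus $\binom{\gamma-2}2$ is arithmetically Cohen--Macaulay \cite{Har,MDP}. In particular, a curve of degree four and genus one is arithmetically Cohen--Macaulay with $h$-vector $(1,2,1)$. So the criterion applies in both cases.

(b) Let $X$ be the flat spanned by $H$ and the multiple flats through it, and suppose $\rk X\le4$. The sections $s_H$ of $X$ and of $\cA$ coincide. Since $\Omega_0(X)\subseteq\Omega_0(\cA)$, the ideal $I_H$ contains the extension $J$ of the corresponding ideal of $X$. The two ideals agree at the generic point of the subspace defined by $X$. All associated primes of $J$ lie in the ideal of this subspace, so $I_H=J$.

Thus $I_H$ is generated by the values on $s_H$ of the $\rk X-1$ basis elements of $\Omega_0(X)$. If these generators are minimal, that basis is part of a basis of $\Omega_0(\cA)$, contrary to Proposition~\ref{prop:min}(b). Hence $I_H$ has two generators.

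The scheme $W$ is also a cone, defined by the ideal of the flat $X$ of $\cB$. That flat and its restriction to $H$ are free. So this ideal has a free resolution of length one, with the same degrees as for $\cA$. The criterion applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Propositions~\ref{prop:ci}(b) and~\ref{prop:dirac} give $4\le2n/\ell-2$.
\end{proof}

\subsection{The exponents}
From now on $\ell\ge5$ and $n\le20$, so $\ell\in\{5,6\}$. By Propositions~\ref{prop:min}(c) and~\ref{prop:ci}(b), every proper flat has at most $n-6\le14$ members.

\begin{proposition}\label{prop:list}
One of the following holds.
\begin{enumerate}
\item The exponents are $(4,4,4,4)$ or $(3,4,4,4,4)$, and $\kappa=0$.
\item The exponents are $(4,4,4,5)$ and $\kappa=0$. The twelve members of $\cA_1$ have $b_H=5$, and the other six hyperplanes have $b_H=4$.
\item The exponents are $(4,4,5,5)$, or $(x,5,5,5)$ with $2\le x\le4$, and all $b_H\ge5$.
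\item The exponents are $(2,5,6,6)$, and all $b_H\ge6$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The case $d\le4$.} Here \eqref{eq:count} and $b_H\ge4$ give $\sum d_i(4-d_i)\le n/3-3$. This leaves the exponents in (a), for which $\kappa+\sum(b_H-4)$ equals $4$ and $1$ respectively. Every member of a flat with $m_L\ge4$ has $b_H\ge5$, by Proposition~\ref{prop:ci}(b). Such a flat would make this quantity at least five. So $\kappa=0$.

\emph{The polar set when $d\ge5$.} Suppose $r_1=3$, and put $q=|X_1|\ge9$. The flats of rank four containing $X_1$ divide the other hyperplanes into classes of size at most $14-q$. Each member of $X_1$ lies on at least two multiple flats not contained in $X_1$, and each of these contains a pair from one class. Thus
\[
2q\le(20-q)(13-q)/2,
\]
which forces $q=9$, $X_1=\cA_1$ and $d=5$. The members of $X_1$ then have $b_H\ge6$, so $\sum b_H\ge4n+18$. But $\mu=1$ gives $\frac32P\le\frac92n+3$, a contradiction.

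Therefore $r_1\ge4$ and $|\cA_1|\ge2d+2$. Since proper flats have at most $14$ members, either $r_1=\ell$, or $r_1=4$ and $d\le6$.

\emph{The case $d\ge7$.} Here $|\cA_1|\ge20$, so all $b_H\ge7$. This contradicts Proposition~\ref{prop:dirac}.

\emph{The case $d=6$.} If $r_1=4$, then $X_1=\cA_1$ has $14$ members, $n=20$ and $\ell=5$. Some $H$ has $b_H=4$, by Proposition~\ref{prop:min}(c). Each member of $X_1$ lies on a multiple flat with two members outside $X_1$, so $\sum b_H\ge84+28=112$.

Otherwise $r_1=\ell=5$, $|\cA_1|\ge18$ and $\sum b_H\ge4n+36$. For $n=18$ and $n=19$, the largest values of $\frac32P$ are $102$ and $111$. So again $n=20$.

In both cases $P\ge75$. If some $b_H$ equals $4$, then $d_2\le4$, so the exponents are $(3,4,6,6)$. Then $I_H$ has type $(1,2)$, contrary to Proposition~\ref{prop:ci}(a). Hence $r_1=5$ and $\sum b_H\ge118$, which leaves only $(2,5,6,6)$. A hyperplane with $b_H=5$ would have $I_H$ of type $(1,4)$. This gives (d).

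\emph{The case $d=5$.} Put $T=\sum d_i(5-d_i)$. Formula \eqref{eq:count} gives
\begin{equation}\label{eq:T}
\tfrac32T+\kappa\le2n-6-|\cA_1|\le2n-18 .
\end{equation}
If $\ell=6$, this forces the exponents $(2,2,5,5,5)$ and $|\cA_1|\le16$. Then $r_1=4$ and $\mu=3$, contrary to Lemma~\ref{lem:polar}. So $\ell=5$.

If $\mu=1$, then $n\le18$ and $T\ge12$. Equality holds throughout \eqref{eq:T}, and we obtain (b).

Let $\mu\ge2$. If $b_H=4$, then $I_H$ is a complete intersection of type $(5-d_2,5-d_1)$. Proposition~\ref{prop:ci}(a) gives $d_1=2$ and $d_2\le3$, so $n\le16$ and $T=12$, contrary to \eqref{eq:T}. Hence all $b_H\ge5$. Now \eqref{eq:count} gives $\frac32T\le n-6$, which leaves the exponents in (c).
\end{proof}

\section{Exclusion of the eight cases}

\subsection{Flats of rank three}

\begin{lemma}\label{lem:psi}
A free arrangement of rank at least four with $\kappa\le1$ satisfies
\[
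\sum_H\nu_H\ \ge\ \Psi:=\sum_H\binom{b_H}2+2\kappa-\sum_id_i(d_i-1)(d_i-2).
\]
\end{lemma}
\begin{proof}
The first two terms of $\Psi$ are sums of contributions of rank-two flats and of pairs of such flats with a common member. The third is a polynomial of weighted degree at most three in the Whitney numbers of the lattice. Group all contributions by the flat they span. This writes $\Psi$ as a sum of local terms over flats of rank at most three, and the same expression computes $\Psi$ for each flat. Since $\Psi$ vanishes for flats of rank at most two, we get $\Psi=\sum_{\rk X=3}\Psi(X)$.

Let $X$ have exponents $(u+1,v+1)$ with $u\le v$. For the rest of the proof, $b_H$ and $\kappa$ refer to $X$. By \eqref{eq:nu} it suffices to show that $\Psi(X)\le\nu$, where $\nu=\sum_{H\in X}(b_H-u)(b_H-v)$ is a sum of nonnegative terms. Substituting \eqref{eq:count} and $|X|=u+v+3$ gives
\[
R:=2\Psi(X)-\nu=\tfrac12(u+v)\bigl(1-(v-u)^2\bigr)+(5-u-v)\kappa .
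\]
We must show $R\le\nu$. Note that $\kappa=1$ requires $v\ge2$.

If $u=v$, then $\nu\ge\sum(b_H-u)=u^2-\kappa\ge R$. If $u<v$, then $R\le0$ except when $(u,v,\kappa)=(1,2,1)$, where $R=2$. In that case $X$ consists of six lines with a quadruple point and a triple point. The two points share a line, which has $b_H=3$. So $\nu\ge2$.
\end{proof}

\begin{proposition}\label{prop:count}
The exponents are not $(4,4,4,4)$, $(3,4,4,4,4)$, $(4,4,4,5)$ or $(4,4,5,5)$.
\end{proposition}
\begin{proof}
We show that $\sum\nu_H<\Psi$ in each case. B\'ezout's theorem gives $\nu_H\le(\beta_H-d_1)^2$. Proposition~\ref{prop:ci}(a) gives two further bounds:
\begin{itemize}
\item if $I_H$ is generated by linear forms and at most one other form, then $\nu_H=0$;
\item if $I_H$ is generated in degrees at most two and contains a nonzero linear form, then $\nu_H\le1$.
\end{itemize}

For $(4,4,4,4)$ write $b_H=4+j_H$, so that $\sum j_H=4$ and $\Psi=6+\sum\bigl(4j_H+\binom{j_H}2\bigr)$. We have $\nu_H=0$ if $j_H=0$, and $\nu_H\le(j_H+1)^2$ otherwise. Therefore
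\[
\Psi-\sum\nu_H\ge6-\sum_{j_H\ge1}\binom{j_H-1}2\ge3 .
\]

For $(3,4,4,4,4)$, one hyperplane has $b_H=5$ and the others have $b_H=4$. Thus $\sum\nu_H\le9<22=\Psi$.

For $(4,4,4,5)$, Proposition~\ref{prop:list}(b) gives $\sum\nu_H\le12<24=\Psi$.

For $(4,4,5,5)$ we have $\kappa+\sum(b_H-5)=1$. If $b_H=5$, then $I_H$ contains a nonzero linear form, since it is not of type $(2,2)$; so $\nu_H\le1$. If $\kappa=1$, this gives $\sum\nu_H\le19<24=\Psi$.

If $\kappa=0$, one hyperplane $H_0$ has $b_{H_0}=6$, and $I_{H_0}$ is generated by two cubics and two quadrics. Suppose both quadrics vanish. Then $\cA^{H_0}$ is free with exponents $(1,5,5)$, hence reducible. So $\cA$ is the union of two proper flats having only $H_0$ in common, and every multiple flat lies in one of them. This contradicts Proposition~\ref{prop:ci}(b). Hence $\nu_{H_0}\le6$, and $\sum\nu_H\le24<27=\Psi$.
\end{proof}

\subsection{Three exponents equal to five}

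\begin{proposition}\label{prop:five}
The exponents are not $(x,5,5,5)$ with $2\le x\le4$.
\end{proposition}
\begin{proof}
By \eqref{eq:count} some $H$ has $\beta_H=6$. Put $\gamma=6-x\ge2$. The ideal $I_H$ is generated by linear forms and one form of degree $\gamma$. By Proposition~\ref{prop:ci}(a), it contains two independent linear forms and defines a finite subscheme of $H\cong\PP^3$, of length at most $\gamma$. The zero scheme for $\cB$ is finite of the same length, by \eqref{eq:nu} and the sentence following it.

For both arrangements the cokernel of $s_H$ is therefore reflexive, and \eqref{eq:res} is exact everywhere. Put $F=E_{\cB^H}$. It has the Hilbert polynomial of $E_{\cA^H}$, which has type $(x,4,5)$ and defect one.

\emph{A second restriction.} The arrangement $\cA^H$ has $x+10$ planes and $P=x^2-x+30$. By \eqref{eq:count}, some plane $L\in\cA^H$ has $\beta':=\beta_L(\cA^H)\le5$. Apply Proposition~\ref{prop:ci}(b) to a hyperplane other than $H$ containing $L$. It shows that $L$ lies on at least three multiple flats of $\cA^H$, so $\beta'\ge4$.

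Let $f'$ be the type of $E_{\cA^L}$. We claim that
\begin{equation}\label{eq:alt}
\{\beta'\}\cup f'=\{x,4,5\},\quad\text{or}\quad\beta'=5\text{ and }\cA^L\text{ is free with }f'=(x-1,5).
\end{equation}
Let $\sigma$ be the normal section of $\cA^H$ along $L$. It is a section of $G(\beta')$, where $G=(E_{\cA^H}|_L)^{**}$, and it has finitely many zeros.

If the $g_i$ have a common zero on $L$, their restrictions generate a complete intersection of type $(1,1)$ or $(1,\gamma)$. Then $G$ splits, with type $(x,4,5)$ or $(x-1,5,5)$. Either $\sigma$ generates a summand, or $G$ has the first type, $\beta'=5$, and the components of $\sigma$ are a form of degree $5-x$, a linear form and zero. Each possibility gives \eqref{eq:alt}.

If the $g_i$ have no common zero on $L$, then $\sigma$ lifts to $\cO_L(-x)\oplus\cO_L(-5)^3$. Having no divisorial zeros, the lift generates a summand. Lemma~\ref{lem:three}, applied to the image of $s_H$ in the quotient, gives \eqref{eq:alt}.

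\emph{The type of $F$.} By \ref{L2}, $E_{\cB^L}$ also has type $f'$. Semicontinuity and \eqref{eq:alt} leave two possibilities. Either all entries of the type of $F$ lie between $x$ and $5$, or $F$ has type $(x-1,5,5)$ and the second alternative of \eqref{eq:alt} holds.

Consider the second possibility. Grauert--M\"ulich gives a section of $F(x-1)$ which is nonzero on $L$. Its image in $E_{\cB^L}(x-1)=\cO\oplus\cO(-\gamma)$ is nowhere zero. Lift it to a section $\theta$ of $E_\cB(x-1)|_H$; then $\theta$ has no zeros on $L$.

Suppose that $\theta$ and $s_H$ are dependent along an irreducible curve $C$. Since $C$ meets $L$, the section $\theta$ does not vanish identically on $C$. On the normalization of $C$ it spans a line subbundle of degree at least $(1-x)\deg C$. So $s_H$ has at least $(\gamma+1)\deg C$ zeros there. But the zero scheme of $s_H$ has length at most $\gamma$, so its ideal contains a product of $\gamma$ linear forms not vanishing on $C$. This bounds the number of zeros by $\gamma\deg C$, a contradiction.

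The degeneracy locus of $(s_H,\theta)$ is therefore finite. By Porteous' formula, its length is the coefficient of $h^3$ in
\[
\frac{(1-xh)(1-5h)^3}{(1-6h)(1-(x-1)h)} .
\]
This coefficient is $-\gamma(\gamma-1)<0$, which is impossible.

So all entries of the type of $F$ lie between $x$ and $5$. This gives $\delta(F)\le1$, with equality only for the type $(x,4,5)$. If $\delta(F)=0$, then $F$ splits, hence so do $E_\cB|_H$ and $E_\cB$. Thus $F$ has type $(x,4,5)$ and defect one.

\emph{The cohomology of $F$.} Take a general plane $\Pi=\{w=0\}\subset H$ and a general line $\Lambda=\{z=0\}\subset\Pi$. The cokernel in Lemma~\ref{lem:defect} is one-dimensional. It lies in some degree $p\le5$, since $\Gamma_*(F|_\Lambda)$ is generated in degrees at most five.

The module $N=H^1_*(F)$ has finite length; put $i=\dim N/wN$. Write $F_0=\cO(-x)\oplus\cO(-4)\oplus\cO(-5)$. The two restriction sequences give, for large $t$,
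\[
h^0(F(t))=h^0(F_0(t))-(t-p+1)-i .
\]
The Hilbert polynomial of $F$ is $h^0(F_0(t))-(t-3)$. Hence $p=4+i$.

Suppose $i=1$ and $p=5$. The one-dimensional submodule $N/wN$ of $H^1_*(F|_\Pi)$ lies in the kernel of $z$, which is concentrated in degree four. So $N$ vanishes in degrees at most three, and all sections of degree at most four lift from $\Lambda$ to $H$. We obtain a map $\cO(-x)\oplus\cO(-4)\to F$ which is injective on fibres along $\Lambda$. Its cokernel locally has projective dimension at most one and has no torsion in codimension one. It is therefore $\cI_Z(-5)$, with $Z$ of pure codimension two and degree $\delta(F)=1$. Thus $Z$ is a line, and $h^0(F(t))=h^0(F_0(t))-(t-4)$ for large $t$, a contradiction.

Hence $i=0$ and $p=4$. Then $N=0$, and $\Gamma_*F$ has the Hilbert series of $\Gamma_*E_{\cA^H}$. By \eqref{eq:res}, the bundle $E_\cB$ satisfies the hypotheses of Lemma~\ref{lem:lift} with $Y=H$. So $\cB$ is free, a contradiction.
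\end{proof}

\subsection{The equality case}

\begin{proposition}\label{prop:refl}
The exponents are not $(2,5,6,6)$.
\end{proposition}
\begin{proof}
Here $n=20$, and the equality case of Proposition~\ref{prop:dirac} applies. Thus all $b_H$ equal $6$, and $\kappa=3$. Call a rank-two flat \emph{heavy} if $m_L\ge4$. There is either one heavy flat, with $m_L=5$, or there are three, with $m_L=4$. Call a hyperplane \emph{simple} if it lies on no heavy flat.

In $\CC^2$, a tight frame of two unit vectors is orthogonal. In a tight frame of three, no two vectors are orthogonal, and the reflection of order two along one of them exchanges the lines spanned by the other two. Hence the reflection in any simple hyperplane preserves $\cA$. Let $\Gamma$ be the group generated by these reflections.

Let $U$ be the span of the normals in the $\Gamma$-orbit of a heavy flat. A reflection sends a two-dimensional subspace to one meeting it nontrivially, so $\dim U\le4$. Since $U$ is invariant, the normal of each simple hyperplane lies in $U$ or is orthogonal to $U$.

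Take $H$ with normal in $U$. By Proposition~\ref{prop:ci}(b), some multiple flat through $H$ leaves $U$. It contains a normal which is outside $U$ and not orthogonal to $U$. The corresponding hyperplane is not simple, so some heavy flat is outside the orbit. Thus there are three heavy flats, and $\Gamma$ fixes one of them, say $L$. All simple normals are orthogonal to the span of $L$.

Some member of $L$ lies on no other heavy flat. It then lies on four triple flats, whose eight other members cannot be simple. So the three heavy flats are disjoint, and the same argument applies to every member of $L$. Each of the eight hyperplanes therefore lies on a triple flat with each member of $L$.

It follows that a rank-three flat containing $L$ and one of the eight contains at least five of them. So all eight lie in a single such flat. This flat contains all multiple flats through a member of $L$, contrary to Proposition~\ref{prop:ci}(b).
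\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails, and take a smallest counterexample, which we may assume essential. Arrangements of rank at most two are free. Rank three is excluded by \ref{L1}, and rank four by Theorem~\ref{thm:four}. In higher rank the exponents are among the eight sequences of Proposition~\ref{prop:list}. These are excluded by Propositions~\ref{prop:count}, \ref{prop:five} and~\ref{prop:refl}.
\end{proof}

\subsection*{Dependencies}
The inputs \ref{L1} and~\ref{L2} come from computer-assisted arXiv preprints and have not been reverified here. Input \ref{L1} is used only in the proof just given. Consequently \cite{AS18} alone yields Theorem~\ref{thm:main} for at most eighteen hyperplanes.

\end{document}
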